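\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{The converse of Bloom's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}
\keywords{Calder\'on--Zygmund operators, iterated commutators, weighted BMO, sparse operators, bump conditions}

\begin{document}

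\begin{abstract}
We settle the conjecture of Lerner, Ombrosi and Rivera-R\'ios on the converse of Bloom's theorem. If a weighted BMO space characterizes the two-weight boundedness of the commutators of a non-degenerate Calder\'on--Zygmund operator, then its weight must be the Bloom weight. The $A_p$ conditions are also forced for the Hilbert and Riesz transforms and, among homogeneous kernels, exactly for those that do not vanish on a half-space.
\end{abstract}

\maketitle

\section{Introduction}
One of the standard ways to recognize a BMO function is to commute it with a singular integral. For a linear operator $T$ and a function $b$, put
\[
[b,T]f=bTf-T(bf),\qquad C_b^1(T)=[b,T],\qquad C_b^k(T)=[b,C_b^{k-1}(T)].
\]
Nehari \cite{Nehari} treated the Hilbert transform $H$, and Coifman--Rochberg--Weiss \cite{CRW} the Riesz transforms: their commutators with $b$ are bounded precisely when $b\in\BMO$.

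The two-weight theory uses the space $\BMO_\eta$ of Muckenhoupt and Wheeden \cite{MW}, defined by the finiteness of
\[
\|b\|_{\BMO_\eta}=\sup_Q\frac1{\eta(Q)}\int_Q|b-\langle b\rangle_Q|.
\]
Bloom \cite{Bloom} proved in 1985 that, for $\mu,\lambda\in A_p$, the commutator $[b,H]$ maps $L^p(\mu)$ to $L^p(\lambda)$ if and only if $b\in\BMO_\nu$, where
\[
\nu:=\mu^{\frac1p}\lambda^{-\frac1p}.
\]
The upper bound for other Calder\'on--Zygmund operators is due to Segovia--Torrea \cite{ST}; see also \cite{HLW,LOR17}. Lerner--Ombrosi--Rivera-R\'ios \cite{LOR19} obtained the iterated version, and Hyt\"onen \cite{Hyt} proved the lower bound for all non-degenerate kernels. Together these results say the following. Let $T$ be a non-degenerate Calder\'on--Zygmund operator, $1<p<\infty$ and $k\ge1$. Then, for real-valued $b\in L^k_{\loc}$,
\begin{align}
b\in\BMO_\eta\quad&\Longrightarrow\quad\|C_b^k(T)\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\|b\|_{\BMO_\eta}^k,\label{eq:U}\\
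b\in\BMO_\eta\quad&\Longleftarrow\quad\|C_b^k(T)\|_{L^p(\mu)\to L^p(\lambda)}<\infty,\label{eq:L}
\end{align}
provided that
\begin{equation}\label{eq:bloom}
\mu,\lambda\in A_p\qquad\text{and}\qquad\eta\sim\nu^{\frac1k}.
\end{equation}
There are now versions for multilinear operators \cite{Li}, for two different exponents \cite{HLS}, and for rough operators \cite{Li,LLO}.

Are there other triples $(\mu,\lambda,\eta)$ for which such a characterization holds? Lerner, Ombrosi and Rivera-R\'ios conjectured that there are none: for arbitrary weights, \eqref{eq:U} and \eqref{eq:L} should imply \eqref{eq:bloom} \cite[Conjecture 1.7]{LOR21}. They obtained partial results in \cite[Section 6]{LOR21}, and to our knowledge the conjecture has remained open, even for $[b,H]$ on $L^2$. Our first theorem proves the assertion about $\eta$ for every non-degenerate operator, and the whole conjecture for the classical ones.

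\begin{thm}\label{thm:main1}
Let $T$ be a non-degenerate Calder\'on--Zygmund operator, $1<p<\infty$ and $k\ge1$. Let $\mu,\lambda,\eta$ be weights for which \eqref{eq:U} and \eqref{eq:L} hold. Then
\[
\eta\sim\Big(\frac\mu\lambda\Big)^{\frac1{kp}}\qquad\text{almost everywhere}.
\]
If $T$ is cyclically non-degenerate (see Subsection \ref{subsec:czo}), then also $\mu,\lambda\in A_p$.
\end{thm}

\begin{rem}
Every non-degenerate kernel with $|K(x,y)|\sim|K(y,x)|$ is cyclically non-degenerate. This covers the Hilbert transform, each single Riesz transform, the Beurling transform and the Cauchy integral on a Lipschitz graph.
\end{rem}

\begin{rem}
Weights are positive almost everywhere and locally integrable, and nothing more is assumed. In particular, they need not be doubling, and $\mu^{1-p'}$ need not be locally integrable. We use \eqref{eq:U} only for bounded symbols with compact support. The norm bound in \eqref{eq:U} can also be replaced by a purely qualitative statement; see Remark \ref{rem:baire}.
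\end{rem}

The difficulty lies in \eqref{eq:L}. To use it one has to produce bounded commutators, and the usual ways of doing so assume conditions on the weights of the kind that we are trying to prove. One of our lemmata uses a change of measure like that of Li \cite{Li} for multilinear commutators. He rewrites the averages in a sparse form as averages with respect to the target weight or the dual of a domain weight. It then suffices that the sparse family satisfy a Carleson condition for that weight, and in \cite{Li} this comes from $A_\infty$. We apply a similar change of measure to $\lambda$ and $\mu^{1-p'}$, but we have no $A_\infty$ condition. Two observations replace it:
\begin{enumerate}
\item for an arbitrary weight $w$, a sparse family of cubes on which the averages of $w$ are bounded satisfies a Carleson condition for $w$ that suffices for our purpose;
\item for an arbitrary weight $\eta$, the space $\BMO_\eta$ contains logarithmic peaks near almost every point, so \eqref{eq:U} makes the tails of $T$ small there.
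\end{enumerate}
With these we build bounded commutators whose symbols have size $\nu^{1/k}$ on half of a small cube.

Some condition on the kernel beyond non-degeneracy is needed for the $A_p$ assertion. Thus the conjecture is false in the generality in which it was posed.

\begin{thm}\label{thm:main2}
Let $T$ be a non-degenerate Calder\'on--Zygmund operator. Suppose that, for some unit vector $\xi$, its kernel satisfies $K(x,y)=0$ whenever $(x-y)\cdot\xi<0$. Then for all $1<p<\infty$ and $k\ge1$, both \eqref{eq:U} and \eqref{eq:L} hold for
\[
\mu=1,\qquad\lambda(x)=e^{-p\,x\cdot\xi},\qquad\eta(x)=e^{x\cdot\xi/k},
\]
although $\lambda\notin A_p$.
\end{thm}

That one-sided operators admit exponential weights is familiar from \cite{Sawyer,AFM}. The point of Theorem \ref{thm:main2} is that the necessity statement \eqref{eq:L} survives as well. For homogeneous kernels the two theorems leave no gap.

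\begin{cor}\label{cor:hom}
Let $T$ have the kernel $\Omega\big(\frac{x-y}{|x-y|}\big)|x-y|^{-d}$, where $\Omega\not\equiv0$ is Dini continuous on $\mathbb S^{d-1}$ and has mean zero. Let $1<p<\infty$ and $k\ge1$. Then \eqref{eq:U} and \eqref{eq:L} imply \eqref{eq:bloom} for all weights $\mu,\lambda,\eta$ if and only if there is no open hemisphere on which $\Omega$ vanishes identically.
\end{cor}

Section \ref{sec:lemmata} contains the definitions and the lemmata behind (1) and (2). We prove Theorem \ref{thm:main1} in Section \ref{sec:proof1}, and Theorem \ref{thm:main2} and Corollary \ref{cor:hom} in Section \ref{sec:proof2}. In Section \ref{sec:further} we turn to the other conjecture of \cite{LOR21}, on separated bumps for commutators, and disprove it for every $p\ne2$.

\section{Definitions and auxiliary lemmata}\label{sec:lemmata}
\subsection{Basic notations}
The constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $p$, $k$, $T$ and the constant in \eqref{eq:U}. Cubes have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. We write
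\[
\langle f\rangle_Q=\frac1{|Q|}\int_Qf,\qquad\langle f\rangle_Q^w=\frac1{w(Q)}\int_Qfw,\qquad Mf(x)=\sup_{Q\ni x}\langle|f|\rangle_Q.
\]
The bounded functions with compact support form the class $L_c^\infty$, and operator norms are computed over this class. Symbols are real-valued. For $b\in L^k_{\loc}$ and $f\in L_c^\infty$ we have
\begin{equation}\label{eq:expand}
C_b^k(T)f=\sum_{i=0}^k(-1)^i\binom ki b^{k-i}\,T(b^if).
\end{equation}

\subsection{Calder\'on--Zygmund operators}\label{subsec:czo}
A Calder\'on--Zygmund operator is a bounded operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int K(x,y)f(y)\ud y$ off the support of $f$, where $|K(x,y)|\lesssim|x-y|^{-d}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^d}
\]
for $|x-x'|\le\frac12|x-y|$. Here $\omega$ is increasing and subadditive, and $\int_0^1\omega(t)\frac{\ud t}t<\infty$. Such an operator is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$. Its transpose $T^t$ is again a Calder\'on--Zygmund operator.

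Following \cite{Hyt,LOR21}, we call $T$ \emph{non-degenerate} if there is $c_0>0$ such that for every $y\in\R^d$ and $r>0$ one can find $x,x'\notin B(y,r)$ with
\[
|K(x,y)|\ge c_0r^{-d}\qquad\text{and}\qquad|K(y,x')|\ge c_0r^{-d}.
\]
We call $T$ \emph{cyclically non-degenerate} if there are $c_0>0$ and $n\ge2$ such that for every $y$ and $r$ one can find points $y_0,\dots,y_n$ with $y_0=y_n=y$ and
\[
|y_j-y_{j-1}|\ge r,\qquad|K(y_j,y_{j-1})|\ge c_0r^{-d},\qquad1\le j\le n.
\]
The second property implies the first. If $|K(x,y)|\sim|K(y,x)|$, the first implies the second with $n=2$.

We use these conditions as in \cite{Hyt}. Let $A\ge4$, and suppose that $|x_0-y_0|\ge Ar$ and $|K(x_0,y_0)|\ge c_0(Ar)^{-d}$. The size estimate gives $|x_0-y_0|\lesssim Ar$. On $B(x_0,r)\times B(y_0,r)$ the kernel differs from $K(x_0,y_0)$ by at most $C\omega(2/A)(Ar)^{-d}$. Fix $A$ so large that $C\omega(2/A)\le c_0/2$. Then, with $B=B(y_0,r)$ and $B'=B(x_0,r)$, there is a unimodular constant $\zeta$ such that
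\begin{equation}\label{eq:arrow}
\Re\big(\zeta K(x,y)\big)\gtrsim|B|^{-1},\qquad x\in B',\ y\in B.
\end{equation}
In this situation we write $B\to B'$. If $T$ is non-degenerate, every ball $B$ has a successor $B\to B'$ and a predecessor $B''\to B$. If $T$ is cyclically non-degenerate, every ball lies on a cycle
\begin{equation}\label{eq:cycle}
B=B_0\to B_1\to\dots\to B_n=B.
\end{equation}

A family $\mathcal S$ of cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge c_d|Q|$. By \cite{Lacey,Lerner}, for each $g\in L_c^\infty$ there are sparse families $\mathcal S_1,\dots,\mathcal S_{3^d}$, each contained in a dyadic lattice, such that almost everywhere
\begin{equation}\label{eq:sparse}
|Tg|\lesssim\sum_{j=1}^{3^d}\mathcal A_{\mathcal S_j}|g|,\qquad\mathcal A_{\mathcal S}f:=\sum_{Q\in\mathcal S}\langle f\rangle_Q1_Q.
\end{equation}

\subsection{Weights}
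A weight $w$ belongs to $A_p$ if $\langle w\rangle_B^{1/p}\langle w^{1-p'}\rangle_B^{1/p'}$ is bounded over all balls $B$. By H\"older's inequality this quantity is always at least $1$. Throughout the paper
\[
\sigma:=\mu^{1-p'}.
\]
We need the dyadic Carleson embedding theorem. Let $w\ge0$ be locally integrable and $1<q<\infty$, and let $a_Q\ge0$ satisfy $\sum_{Q\subset R}a_Q\le\Lambda w(R)$ for all cubes $R$ of a dyadic lattice. Then
\begin{equation}\label{eq:cet}
\sum_Qa_Q\big(\langle|h|\rangle_Q^w\big)^q\le(q')^q\Lambda\|h\|_{L^q(w)}^q.
\end{equation}

The next lemma is where we use a change of measure like that in \cite{Li}. It is a relative of the Fefferman--Stein type inequalities of \cite{Perez} and of the existence theorems for two-weight inequalities in \cite{CJ,RdF}. What matters for us is that it requires only integrability of $w$.

\begin{lem}\label{lem:local}
Let $0\le w\in L^1(\R^d)$, $t>0$ and $1<p<\infty$. If $g\in L_c^\infty$ vanishes outside $\{Mw\le t\}$, then
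\[
\|Tg\|_{L^p(w)}\lesssim t^{\frac1p}\|g\|_{L^p}.
\]
\end{lem}

\begin{proof}
Let $\mathcal S$ be one of the families in \eqref{eq:sparse}. Discard the cubes with $\langle|g|\rangle_Q=0$ or $w(Q)=0$. Each remaining cube meets $\{Mw\le t\}$, so $\langle w\rangle_Q\le t$. For a cube $R$ of the lattice, sparseness and the weak type $(1,1)$ of $M$ give
\begin{align*}
\sum_{Q\in\mathcal S,\,Q\subset R}\langle w\rangle_Q^{p'}|Q|&\lesssim\int\min\{t,M(w1_R)\}^{p'}\\
&=p'\int_0^ts^{p'-1}|\{M(w1_R)>s\}|\ud s\lesssim t^{p'-1}w(R).
\end{align*}
Now let $h\ge0$. We pass to averages with respect to $w$ and apply \eqref{eq:cet}:
\begin{align*}
\int(\mathcal A_{\mathcal S}|g|)\,hw&=\sum_{Q\in\mathcal S}\langle|g|\rangle_Q\langle h\rangle_Q^w\langle w\rangle_Q|Q|\\
&\le\Big(\sum_{Q\in\mathcal S}\langle|g|\rangle_Q^p|Q|\Big)^{\frac1p}\Big(\sum_{Q\in\mathcal S}\big(\langle h\rangle_Q^w\big)^{p'}\langle w\rangle_Q^{p'}|Q|\Big)^{\frac1{p'}}\\
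&\lesssim\|Mg\|_{L^p}\,t^{\frac1p}\|h\|_{L^{p'}(w)}.
\end{align*}
The lemma follows by duality and the boundedness of $M$ on $L^p$.
\end{proof}

\subsection{BMO spaces}
If $|b|\le\eta$, then $\|b\|_{\BMO_\eta}\le2$. We also need symbols that are much larger than $\eta$. A plain logarithm will not do, because $\eta$ may be extremely small on a dense open set. We modify it using the theorem of Coifman and Rochberg \cite{CR}: if $0<Mf<\infty$ almost everywhere, then $\|\log Mf\|_{\BMO}\le C_d$.

\begin{lem}\label{lem:peak}
Let $G=B(x_0,\rho)$, let $Z\subset G$ be measurable and let $N\ge1$. With the convention $\log\frac10=\infty$, define
\[
\varphi(x)=\min\Big\{N,\ \log^+\frac\rho{|x-x_0|},\ \log\frac1{M1_{G\setminus Z}(x)}\Big\}.
\]
Then $0\le\varphi\le N1_Z$ almost everywhere, and for every cube $Q$,
\[
\int_Q|\varphi-\langle\varphi\rangle_Q|\le C_d|Q\cap Z|.
\]
\end{lem}

\begin{proof}
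The first claim holds because $M1_{G\setminus Z}\le1$, with equality almost everywhere on $G\setminus Z$. Also $\|\varphi\|_{\BMO}\le C_d$, since the minimum of two functions has BMO norm at most a fixed multiple of the sum of their norms.

Fix $Q$. If $\varphi\le1$ on $Q$, the integral is at most $2\int_Q\varphi\le2|Q\cap Z|$. Otherwise choose $x\in Q$ with $\varphi(x)>1$. Then $|x-x_0|<\rho/2$ and $M1_{G\setminus Z}(x)<\frac12$. Hence every cube $P\ni x$ with $\diam P\le\rho/2$ lies in $G$ and satisfies $|P\cap Z|\ge\frac12|P|$.

If $\diam Q\le\rho/2$, take $P=Q$ and use the BMO bound. If $\diam Q>\rho/2$, choose $P$ with $x\in P\subset Q$ and $\diam P=\rho/2$. Then
\[
\int_Q|\varphi-\langle\varphi\rangle_Q|\le2\int\log^+\frac\rho{|y-x_0|}\ud y\lesssim\rho^d\lesssim|P\cap Z|\le|Q\cap Z|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}
In this section $T$ is non-degenerate and \eqref{eq:U} is assumed. We first test \eqref{eq:U} on separated balls, which is routine and gives the upper bound for $\eta$.

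\begin{lem}\label{lem:test}
If $B\to B'$, then
\begin{equation}\label{eq:test}
\langle\eta^{kp}\lambda\rangle_{B'}^{\frac1p}\langle\sigma\rangle_B^{\frac1{p'}}\lesssim1\qquad\text{and}\qquad\langle\lambda\rangle_{B'}^{\frac1p}\langle\eta^{kp'}\sigma\rangle_B^{\frac1{p'}}\lesssim1.
\end{equation}
Moreover, $\sigma$ is locally integrable and $\eta^k\lesssim\nu$ almost everywhere.
\end{lem}

\begin{proof}
Let $f\ge0$ be bounded and supported in $B$, and let $N>0$.

For $b=\min\{\eta,N\}1_{B'}$ we have $bf=0$, so $C_b^k(T)f=b^kTf$. By \eqref{eq:arrow} and \eqref{eq:U},
\[
\|b^k\|_{L^p(\lambda)}\langle f\rangle_B\lesssim\|f\|_{L^p(\mu)}.
\]
For $b=\min\{\eta,N\}1_B$ we have $C_b^k(T)f=(-1)^kT(b^kf)$ on $B'$, and therefore
\[
\lambda(B')^{\frac1p}\langle b^kf\rangle_B\lesssim\|f\|_{L^p(\mu)}.
\]
In both inequalities take the supremum over $f$ with $\|f\|_{L^p(\mu)}\le1$, and then let $N\to\infty$. This gives \eqref{eq:test}.

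All factors in \eqref{eq:test} are positive, hence finite. Since every ball has a successor and a predecessor, $\sigma$ and $\eta^{kp}\lambda$ are locally integrable. Let $x$ be a Lebesgue point of both, and take $B=B(x,r)\to B'$. Then $B'\subset B(x,Cr)$ and $|B'|=|B|$. Letting $r\to0$ in the first inequality of \eqref{eq:test} yields $\eta(x)^k\lambda(x)^{1/p}\mu(x)^{-1/p}\lesssim1$.
\end{proof}

Call $x_0$ \emph{regular} if it is a Lebesgue point of $\mu$, $\lambda$, $\eta$ and $\sigma$, and their values at $x_0$ are positive and finite. By Lemma \ref{lem:test}, almost every point is regular. The following proposition is the main step.

\begin{prop}\label{prop:main}
Let $x_0$ be regular. Every sufficiently small cube $P$ centered at $x_0$ contains a set $E$ with $|E|=\frac12|P|$ such that
\begin{equation}\label{eq:main}
\|1_ETf\|_{L^p(\lambda)}+\|T(1_Ef)\|_{L^p(\lambda)}\lesssim\frac1{\nu(x_0)}\|f\|_{L^p(\mu)},\qquad f\in L_c^\infty.
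\end{equation}
The implicit constant is independent of $x_0$ and $P$.
\end{prop}

\begin{proof}
A subscript $0$ denotes the value of a weight at $x_0$. Note that $\lambda_0^{1/p}\sigma_0^{1/p'}=\nu_0^{-1}$. Fix $N\ge1$ with
\begin{equation}\label{eq:N}
(N\eta_0)^k\ge\nu_0.
\end{equation}
Given $P$, put $\rho=e^N\diam P$, $G=B(x_0,\rho)$ and
\[
Z=\{x\in G:\ \eta(x)\ge\eta_0/2,\ \mu(x)\ge\mu_0/2,\ \lambda(x)\le2\lambda_0\}.
\]
Let $X$ be the union of $G\setminus Z$ and the three sets
\[
\{M1_{G\setminus Z}>e^{-N}\},\qquad\{M(|\lambda-\lambda_0|1_G)>\lambda_0\},\qquad\{M(|\sigma-\sigma_0|1_G)>\sigma_0\}.
\]
Since $x_0$ is regular, the quantities $|G\setminus Z|$, $\int_G|\lambda-\lambda_0|$ and $\int_G|\sigma-\sigma_0|$ are $o(|G|)$ as $P$ shrinks to $x_0$. The number $N$, and with it the ratio $|G|/|P|$, stays fixed. So the weak type $(1,1)$ of $M$ gives $|X|=o(|P|)$.

For small $P$ we can therefore choose $E\subset P\setminus X$ with $|E|=\frac12|P|$. Let $\varphi$ be the function of Lemma \ref{lem:peak}. Then $E\subset Z$, and
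\begin{equation}\label{eq:onE}
\varphi=N,\qquad M(\lambda1_G)\le2\lambda_0,\qquad M(\sigma1_G)\le2\sigma_0\qquad\text{on }E.
\end{equation}

We first estimate the interaction of $E$ with $G$. By Lemma \ref{lem:local} with $w=\lambda1_G$, and since $\mu\ge\mu_0/2$ on $E$,
\begin{equation}\label{eq:near1}
\|1_GT(1_Ef)\|_{L^p(\lambda)}\lesssim\lambda_0^{\frac1p}\|1_Ef\|_{L^p}\lesssim\nu_0^{-1}\|f\|_{L^p(\mu)}.
\end{equation}
Next let $g$ be bounded and vanish outside $E$. Lemma \ref{lem:local}, applied to $T^t$ with the exponent $p'$ and $w=\sigma1_G$, gives
\[
\Big|\int T(1_Gf)\,g\Big|\le\|f\|_{L^p(\mu)}\|T^tg\|_{L^{p'}(\sigma1_G)}\lesssim\sigma_0^{\frac1{p'}}\|f\|_{L^p(\mu)}\|g\|_{L^{p'}}.
\]
By duality, and since $\lambda\le2\lambda_0$ on $E$,
\begin{equation}\label{eq:near2}
\|1_ET(1_Gf)\|_{L^p(\lambda)}\lesssim\lambda_0^{\frac1p}\sigma_0^{\frac1{p'}}\|f\|_{L^p(\mu)}=\nu_0^{-1}\|f\|_{L^p(\mu)}.
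\end{equation}

For the interaction of $E$ with $G^c$ we use the symbol $b=\eta_0\varphi\in L_c^\infty$. Since $\eta_0|Q\cap Z|\le2\eta(Q)$ for every cube $Q$, Lemma \ref{lem:peak} shows that $\|b\|_{\BMO_\eta}\lesssim1$, uniformly in $N$. Moreover $b=N\eta_0$ on $E$ and $b=0$ on $G^c$. Hence \eqref{eq:expand} gives
\begin{align*}
1_E\,C_b^k(T)(1_{G^c}f)&=(N\eta_0)^k\,1_ET(1_{G^c}f),\\
1_{G^c}\,C_b^k(T)(1_Ef)&=(-N\eta_0)^k\,1_{G^c}T(1_Ef).
\end{align*}
By \eqref{eq:U} and \eqref{eq:N},
\[
\|1_ET(1_{G^c}f)\|_{L^p(\lambda)}+\|1_{G^c}T(1_Ef)\|_{L^p(\lambda)}\lesssim\nu_0^{-1}\|f\|_{L^p(\mu)}.
\]
Adding \eqref{eq:near1} and \eqref{eq:near2}, we obtain \eqref{eq:main}.
\end{proof}

We now assume \eqref{eq:L} as well, and prove that $\nu^{1/k}/\eta$ is essentially bounded. Suppose that it is not. Then there are distinct regular points $x_j$, $j\ge1$, with
\[
\nu_j^{\frac1k}\ge4^j\eta(x_j),\qquad\nu_j:=\nu(x_j).
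\]
These inequalities persist when we pass to a subsequence, so we may assume that no $x_j$ is an accumulation point of the sequence. Put $c_j=2^{-j}\nu_j^{1/k}$. Choose pairwise disjoint cubes $P_j$ centered at $x_j$, so small that Proposition \ref{prop:main} provides sets $E_j\subset P_j$ and that
\[
\langle\eta\rangle_{P_j}\le2\eta(x_j),\qquad c_j^{2k}|P_j|\le2^{-j}.
\]
Define
\[
b=\sum_{j\ge1}c_j1_{E_j}\in L^{2k}(\R^d).
\]
Since $|E_j|=\frac12|P_j|$, we have
\[
\frac1{\eta(P_j)}\int_{P_j}|b-\langle b\rangle_{P_j}|=\frac{c_j}{2\langle\eta\rangle_{P_j}}\ge2^{j-2}.
\]
Thus $b\notin\BMO_\eta$.

On the other hand, every term of \eqref{eq:expand} is bounded from $L^p(\mu)$ to $L^p(\lambda)$. To see this, let $f\in L_c^\infty$ with $\|f\|_{L^p(\mu)}=1$. For $1\le i\le k$, the series $b^if=\sum_lc_l^i1_{E_l}f$ converges in $L^2$. Hence
\[
|T(b^if)|\le\sum_lc_l^i|T(1_{E_l}f)|\qquad\text{almost everywhere}.
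\]
For the terms $i=0$ and $i=k$, \eqref{eq:main} gives
\[
\|b^kTf\|_{L^p(\lambda)}+\|T(b^kf)\|_{L^p(\lambda)}\lesssim\sum_jc_j^k\nu_j^{-1}=\sum_j2^{-jk}\le1.
\]
For $0<i<k$ we use both parts of \eqref{eq:main}:
\[
\|1_{E_j}T(1_{E_l}f)\|_{L^p(\lambda)}\lesssim\min\{\nu_j^{-1},\nu_l^{-1}\}\le\nu_j^{-\frac{k-i}k}\nu_l^{-\frac ik}.
\]
It follows that
\[
\|b^{k-i}T(b^if)\|_{L^p(\lambda)}\lesssim\sum_{j,l}2^{-j(k-i)}2^{-li}\le1.
\]
So $C_b^k(T)$ is bounded, which contradicts \eqref{eq:L}. Together with Lemma \ref{lem:test}, this proves $\eta\sim\nu^{1/k}$.

It remains to prove the $A_p$ conditions when $T$ is cyclically non-degenerate. From now on the constants may also depend on those in $\eta\sim\nu^{1/k}$. We have $\eta^{kp}\lambda\sim\mu$ and $\eta^{kp'}\sigma\sim\lambda^{1-p'}$. So \eqref{eq:test} says that, for $w=\mu$ and for $w=\lambda$,
\[
\langle w\rangle_{B'}^{\frac1p}\langle w^{1-p'}\rangle_B^{\frac1{p'}}\lesssim1\qquad\text{whenever }B\to B'.
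\]
Given a ball $B$, multiply these inequalities along the cycle \eqref{eq:cycle}. After rearranging the factors we get
\[
\prod_{j=1}^n\langle w\rangle_{B_j}^{\frac1p}\langle w^{1-p'}\rangle_{B_j}^{\frac1{p'}}\lesssim1.
\]
Each of the $n$ factors is at least $1$, so the one belonging to $B_n=B$ is bounded. Hence $w\in A_p$, and Theorem \ref{thm:main1} is proved.\qed

\begin{rem}\label{rem:baire}
Suppose only that $\BMO_\eta$ coincides, as a set, with the set of $b\in L^k_{\loc}$ for which $C_b^k(T)$ is bounded. Then \eqref{eq:U} holds automatically, so Theorem \ref{thm:main1} applies.

Indeed, normalize the symbols to have mean zero on a fixed cube. Then $\BMO_\eta$ is a Banach space that embeds continuously in $L^1_{\loc}$, and hence in $L^k_{\loc}$ by the closed graph theorem. By \eqref{eq:expand}, the weak type $(1,1)$ of $T$ and Fatou's lemma, the norm of $C_b^k(T)$ is a lower semicontinuous function of $b\in\BMO_\eta$. By Baire's theorem it is bounded near some $b_0$. The identity
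\[
k!\,C_h^k(T)=\sum_{j=0}^k(-1)^{k-j}\binom kjC_{b_0+jh}^k(T)
\]
shows that it is bounded near $0$, and \eqref{eq:U} follows by homogeneity.
\end{rem}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}
Let $\mu,\lambda,\eta$ be as in Theorem \ref{thm:main2}, so that $\lambda=\eta^{-kp}$. The weight $\lambda$ is not doubling, and hence is not in $A_p$. For a cube $Q$ with center $c_Q$ we write $\eta_Q=\eta(c_Q)$. We have $\eta\sim\eta_Q$ at points within a bounded distance of $c_Q$.

The reason why \eqref{eq:L} holds is that, for this $\eta$, the small cubes already determine $\BMO_\eta$. Put
\[
\|b\|_*=\sup_{\ell(Q)\le1}\frac1{\eta(Q)}\int_Q|b-\langle b\rangle_Q|.
\]

\begin{lem}\label{lem:small}
If $\|b\|_*<\infty$, then there is a constant $c$ such that
\begin{equation}\label{eq:size}
\|b-c\|_{L^q(Q)}\le C_{d,k,q}\|b\|_*\,\eta_Q
\end{equation}
for all unit cubes $Q$ and all $1\le q<\infty$. Moreover, $\|b\|_{\BMO_\eta}\sim\|b\|_*$.
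\end{lem}

\begin{proof}
Let $m(x)$ be the average of $b$ over the unit cube centered at $x$. If $|x-x'|\le\frac12$, the two cubes overlap in a set of measure at least $2^{-d}$. Therefore
\begin{equation}\label{eq:step}
|m(x)-m(x')|\lesssim\|b\|_*\,\eta(x).
\end{equation}
The numbers $\eta(x-j\xi/2)$ decrease geometrically in $j$. So $m(x-j\xi/2)$ converges as $j\to\infty$, and its limit $c(x)$ satisfies $|m(x)-c(x)|\lesssim\|b\|_*\eta(x)$. Applying \eqref{eq:step} at the points $x-j\xi/2$ and $x'-j\xi/2$ shows that $c(x)=c(x')$ when $|x-x'|\le\frac12$. Thus $c(x)$ is a constant $c$. The John--Nirenberg inequality on $Q$ now gives \eqref{eq:size}.

A cube $R$ with $\ell(R)>1$ is a union of unit cubes with overlap at most $2^d$. By \eqref{eq:size} with $q=1$,
\[
\int_R|b-\langle b\rangle_R|\le2\int_R|b-c|\lesssim\|b\|_*\,\eta(R).\qedhere
\]
\end{proof}

We prove \eqref{eq:L} by the median method of \cite{LOR19,Hyt}, used on small cubes only. Let $b\in L^k_{\loc}$, and suppose that $C_b^k(T)$ has finite norm $\mathcal N$. Let $\ell(Q)\le1$, let $B$ be the ball circumscribed about $Q$, and let $B\to B'$. Let $\alpha$ be a median of $b$ on $B'$, and put $f=1_{B\cap\{b\le\alpha\}}$. For almost every $x\in B'\cap\{b\ge\alpha\}$, \eqref{eq:arrow} gives
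\[
|C_b^k(T)f(x)|=\Big|\int(b(x)-b(y))^kK(x,y)f(y)\ud y\Big|\gtrsim\langle(\alpha-b)_+^k\rangle_B.
\]
These $x$ fill at least half of $B'$, and $\lambda\sim\eta_Q^{-kp}$ on $B'$. Since $\mu=1$, we obtain $\langle(\alpha-b)_+^k\rangle_B\lesssim\mathcal N\eta_Q^k$. Replacing $b$ by $-b$ gives the same bound for $(b-\alpha)_+^k$. Hence $\|b\|_*^k\lesssim\mathcal N$, and $b\in\BMO_\eta$ by Lemma \ref{lem:small}.

We turn to \eqref{eq:U}. We may assume that $\|b\|_{\BMO_\eta}=1$ and that $c=0$ in \eqref{eq:size}. Let $\mathcal Q$ be the tiling of $\R^d$ by integer translates of the unit cube. For $f\in L_c^\infty$,
\begin{equation}\label{eq:tiling}
\|C_b^k(T)f\|_{L^p(\lambda)}^p\sim\sum_{Q\in\mathcal Q}\Big(\eta_Q^{-k}\|C_b^k(T)f\|_{L^p(Q)}\Big)^p.
\end{equation}
Fix $Q\in\mathcal Q$ and split $f=f1_{3Q}+f^Q$.

Let $\chi$ be a function with Lipschitz constant $\lesssim1$ and $1_{3Q}\le\chi\le1_{4Q}$. We claim that $\|b\chi\|_{\BMO}\lesssim\eta_Q$. For cubes $P$ with $\ell(P)>1$, we have $\langle|b\chi|\rangle_P\lesssim\eta_Q$ by \eqref{eq:size}. If $\ell(P)\le1$ and $P$ meets $4Q$, then
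\[
\big\langle|b\chi-\langle b\rangle_P\chi(c_P)|\big\rangle_P\lesssim\big\langle|b-\langle b\rangle_P|\big\rangle_P+\ell(P)|\langle b\rangle_P|\lesssim\eta_Q+\|b\|_{L^d(P)}\lesssim\eta_Q.
\]
This proves the claim. On $Q$, the commutators with $b$ and with $b\chi$ agree when applied to $f1_{3Q}$. The unweighted commutator theorem, that is, \eqref{eq:U} with all three weights equal to $1$, therefore gives
\begin{equation}\label{eq:part1}
\eta_Q^{-k}\|C_b^k(T)(f1_{3Q})\|_{L^p(Q)}\lesssim\|f\|_{L^p(3Q)}.
\end{equation}

For $f^Q$ we estimate the terms of \eqref{eq:expand} separately, starting with $i=0$. The kernel estimates give the standard bound $|Tf^Q(x)-Tf^Q(x')|\lesssim\inf_QMf$ for $x,x'\in Q$. Hence $\|Tf^Q\|_{L^\infty(Q)}\lesssim\|Tf^Q\|_{L^p(Q)}+\|Mf\|_{L^p(Q)}$. By \eqref{eq:size} and the boundedness of $T$ on $L^p$,
\begin{equation}\label{eq:part2}
\eta_Q^{-k}\|b^kTf^Q\|_{L^p(Q)}\lesssim\|Tf\|_{L^p(Q)}+\|f\|_{L^p(3Q)}+\|Mf\|_{L^p(Q)}.
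\end{equation}

Now let $1\le i\le k$. By the support condition on $K$, a cube $P\in\mathcal Q$ outside $3Q$ contributes to $T(b^if^Q)$ on $Q$ only if $z:=c_Q-c_P$ satisfies $z\cdot\xi\ge-\sqrt d$. For such $P$ we have $(\eta_P/\eta_Q)^i\lesssim e^{-z\cdot\xi/k}$. Also $\int_P|b^if|\lesssim\eta_P^i\|f\|_{L^p(P)}$ and $\|b^{k-i}\|_{L^p(Q)}\lesssim\eta_Q^{k-i}$, by H\"older's inequality and \eqref{eq:size}. Therefore
\begin{equation}\label{eq:part3}
\eta_Q^{-k}\|b^{k-i}T(b^if^Q)\|_{L^p(Q)}\lesssim\sum_{P\in\mathcal Q}\gamma(c_Q-c_P)\|f\|_{L^p(P)},
\end{equation}
where
\[
\gamma(z)=(1+|z|)^{-d}e^{-z\cdot\xi/k}\,1_{\{z\cdot\xi\ge-\sqrt d\}}.
\]
The sum of $(1+|z|)^{-d}$ over the lattice points in a slab $j\le z\cdot\xi<j+1$ is bounded uniformly in $j$, by comparison with $\int_{\R^{d-1}}(1+|z'|)^{-d}\ud z'<\infty$. Hence $\gamma\in\ell^1(\Z^d)$.

By the boundedness of $T$ and $M$ on $L^p$ and by Young's inequality on $\Z^d$, the right-hand sides of \eqref{eq:part1}, \eqref{eq:part2} and \eqref{eq:part3} have $\ell^p(\mathcal Q)$ norms $\lesssim\|f\|_{L^p}$. In view of \eqref{eq:tiling}, this proves \eqref{eq:U} and Theorem \ref{thm:main2}.\qed

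\begin{proof}[Proof of Corollary \ref{cor:hom}]
Since $\Omega\not\equiv0$, the operator $T$ is non-degenerate. If $\Omega$ vanishes on a hemisphere $\{\theta:\theta\cdot\xi<0\}$, then Theorem \ref{thm:main2} gives a counterexample.

Otherwise the cone $\Gamma=\{z\ne0:\Omega(z/|z|)\ne0\}$ lies in no half-space $\{z\cdot\xi\ge0\}$. By the separation theorem, $0$ belongs to the convex hull of $\Gamma$. As $\Gamma$ is a cone, there are $v_1,\dots,v_n\in\Gamma$ with $|v_j|\ge1$ and $v_1+\dots+v_n=0$. The points $y_j=y+r(v_1+\dots+v_j)$ show that $T$ is cyclically non-degenerate, and Theorem \ref{thm:main1} applies.
\end{proof}

\begin{rem}
Theorem \ref{thm:main2} has examples in every dimension. For $d\ge2$, take a nonzero smooth $\Omega$ with mean zero that is supported in a small cap. For $d=1$, take the fractional integral of imaginary order, whose kernel is $(x-y)^{-1+\mathrm i}1_{\{x>y\}}$. For non-homogeneous kernels that are neither cyclically non-degenerate nor one-sided, we do not decide whether the $A_p$ conditions follow.
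\end{rem}

\section{Further discussions}\label{sec:further}
The paper \cite{LOR21} contains one more conjecture. It concerns symbols in the unweighted space $\BMO$ and general pairs of weights. Let $\|\cdot\|_{\alpha,Q}$ be the normalized Luxemburg norm on $Q$ for the Young function $\Phi_\alpha(t)=t\log^\alpha(e+t)$, and put
\[
[\lambda,\sigma]_{\alpha,\beta}=\sup_Q\langle\lambda\rangle_Q^{\frac1p}\|\sigma\|_{\alpha,Q}^{\frac1{p'}}+\sup_Q\|\lambda\|_{\beta,Q}^{\frac1p}\langle\sigma\rangle_Q^{\frac1{p'}}.
\]
The question is for which $\alpha$ and $\beta$ one has
\begin{equation}\label{eq:bump}
\|C_b^k(T)\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\|b\|_{\BMO}^k[\lambda,\sigma]_{\alpha,\beta}
\end{equation}
for all weights and all $b\in\BMO$. Let
\[
\alpha_0=(k+1)p'-1,\qquad\beta_0=(k+1)p-1.
\]
By \cite[Corollary 1.3]{LOR21}, \eqref{eq:bump} holds if $\alpha>\max\{\alpha_0,kp'+1\}$ and $\beta>\max\{\beta_0,kp+1\}$. Conjecture 1.4 of that paper asserts that it holds for $\alpha=\alpha_0+\delta$ and $\beta=\beta_0+\delta$, for every $\delta>0$. The two statements agree when $p=2$. An explicit example, independent of the previous sections, shows that the conjecture is false for all other $p$. A lacunary sum of logarithms like the symbol below is used in \cite{MRS} for one-weight weak type bounds.

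\begin{thm}
Let $1<p<\infty$, $k\ge1$ and $\alpha,\beta>0$. If \eqref{eq:bump} holds for the Hilbert transform, then
\begin{equation}\label{eq:range}
\frac{kp'}\alpha+\frac{p-1}\beta\le1\qquad\text{and}\qquad\frac{kp}\beta+\frac{p'-1}\alpha\le1.
\end{equation}
In particular, if $p\ne2$, then \eqref{eq:bump} fails for $(\alpha,\beta)=(\alpha_0+\delta,\beta_0+\delta)$ when $\delta>0$ is small.
\end{thm}

\begin{proof}
Let $N$ be a positive integer and $L\ge4$. Put $I_0=[0,2^{-N-1}]$ and $J_j=[2^{-j},2^{-j}+2^{-j-L}]$ for $1\le j\le N$. Define
\[
u=2^{N+1}1_{I_0},\qquad v=\sum_{j=1}^N2^{L-j(p'-1)}1_{J_j},\qquad b(x)=\sum_{j=1}^N\log^+\frac{2^{-j-2}}{|x-2^{-j}|}.
\]
The summands of $b$ are supported in the disjoint intervals $2^{-j}[\frac34,\frac54]$. Suppose that an interval $I$ meets at least two of these, and let $i$ be the smallest index that occurs. Then $|I|\ge2^{-i-3}$ and $\int_Ib\lesssim2^{-i}$. On any other interval $b$ agrees with a single summand. Hence $\|b\|_{\BMO}\lesssim1$. Also $b=0$ on $I_0$, and $b\gtrsim L$ on every $J_j$.

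Only intervals $I$ that meet both $I_0$ and some $J_j$ contribute to $[u,v]_{\alpha,\beta}$. If $i$ is the smallest such $j$, then $|I|\ge2^{-i-1}$, so
\[
\langle u\rangle_I\lesssim2^i,\qquad\langle v\rangle_I\lesssim2^{-i(p'-1)}.
\]
On $I$ we have $u\le2^{N+1}$ and $v\le2^L2^{-i(p'-1)}$. Inserting these bounds into the logarithms in $\Phi_\beta$ and $\Phi_\alpha$ gives
\[
\|u\|_{\beta,I}\lesssim2^iN^\beta,\qquad\|v\|_{\alpha,I}\lesssim2^{-i(p'-1)}L^\alpha.
\]
Thus $[u,v]_{\alpha,\beta}\lesssim L^{\alpha/p'}+N^{\beta/p}$. Since $u$ and $v$ are bounded, the same estimate holds for $\lambda=u+\varepsilon$ and $\sigma=v+\varepsilon$ when $\varepsilon>0$ is small enough. Let $\mu=\sigma^{1-p}$.

Take $f=2^L\sum_{j=1}^N1_{J_j}$. Then $\int_{J_j}f^p\mu\le\int_{J_j}f^pv^{1-p}=1$, so $\|f\|_{L^p(\mu)}\le N^{1/p}$. For $x\in I_0$,
\[
|C_b^k(H)f(x)|=\frac1\pi\sum_{j=1}^N\int_{J_j}\frac{2^Lb(y)^k}{y-x}\ud y\gtrsim NL^k.
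\]
Since $\lambda(I_0)\ge1$, the estimate \eqref{eq:bump} implies
\[
L^kN^{\frac1{p'}}\lesssim L^{\frac\alpha{p'}}+N^{\frac\beta p}.
\]
Choose $L$ so that the two terms on the right are equal, and let $N\to\infty$. This gives the first inequality in \eqref{eq:range}.

The weights just used are bounded above and below, and $C_b^k(H)$ equals its transpose up to sign. For such weights, duality turns \eqref{eq:bump} for $(p,\alpha,\beta)$ into \eqref{eq:bump} for $(p',\beta,\alpha)$. This gives the second inequality.

Finally, at $(\alpha_0,\beta_0)$ the two left-hand sides in \eqref{eq:range} equal
\[
1\pm\Big(\frac1{kp'+1}-\frac1{kp+1}\Big).
\]
If $p\ne2$, one of them exceeds $1$, and it still does so at $(\alpha_0+\delta,\beta_0+\delta)$ for small $\delta$.
\end{proof}

For $p>2$, letting $\beta$ decrease to $\beta_0$ in the first inequality of \eqref{eq:range} forces $\alpha\ge kp'+1$. So the threshold $kp'+1$ in \cite[Corollary 1.3]{LOR21} cannot be lowered if all $\beta>\beta_0$ are to be allowed. The same is true of the threshold $kp+1$ when $p<2$.

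\end{document}
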